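\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Sticky Flavors Beyond Half Balls and the Pull Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
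\maketitle

\begin{abstract}
Lammers, Tran Van and Huckemann showed that Wasserstein, perturbation and directional stickiness of a Fr\'echet mean are equivalent, and equivalent to sample stickiness together with a pull condition. Their theorem concerns distributions on a half ball of a locally compact, geodesically complete CAT$(\kappa)$ space, and they conjectured that the half ball is not needed. We prove this for geodesic spaces, assuming a curvature bound only near the mean and allowing mass on its cut locus. Next, we remove the pull condition: on every finite dimensional Hadamard space, and on half balls in finite dimensional CAT$(\kappa)$ spaces, a distribution is sample sticky if and only if it is Wasserstein sticky among the distributions on its own support. For arbitrary closed subsets of geodesically complete Hadamard spaces we find the exact Wasserstein radius of stickiness. We also prove the conjecture of the same authors on prismatic points. Counterexamples show that the hypotheses of the first two results cannot be dropped.
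\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,d)$ is a complete separable metric space with more than one point, and $\cP^q(M)$, $q\geq1$, is the set of its Borel probability distributions with finite $q$-th moment. We write $Pg=\int g\,\mathrm dP$. Fix $\mu\in M$, the candidate for a sticky mean, and put
\[
r(z):=d(\mu,z),\qquad f_x(z):=\tfrac12\big(d^2(x,z)-d^2(\mu,z)\big).
\]
The \emph{Fr\'echet function} of $P\in\cP^1(M)$, normalized to vanish at $\mu$, and its set of \emph{Fr\'echet means} are
\[
F_P(x):=Pf_x,\qquad \fb(P):=\argmin_{x\in M}F_P(x).
\]

At a singular point of $M$ the mean may stay in place when $P$ is changed slightly or is replaced by a large sample. Such \emph{stickiness} was analyzed on open books in \cite{HHL13}, on the kale in \cite{HMMN15} and on BHV spaces in \cite{LTNH23}; recently, \cite{Jaf26} studied open books through precise random walk asymptotics. A general theory is due to Lammers, Tran Van and Huckemann \cite{LTH23}, whose terminology we use. (It is also the subject of the thesis \cite{Lam24}, whose full text we have not been able to compare.) Their main result, \cite[Theorem 4.22]{LTH23}, identifies four flavors of stickiness at a point of a locally compact, geodesically complete CAT$(\kappa)$ space. For $\kappa>0$ all distributions involved must be supported in a \emph{half ball}, an open ball of radius $\pi/(2\sqrt\kappa)$, and sample stickiness enters only together with a \emph{pull condition}.

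In \cite[Section 7]{LTH23} it is conjectured that uniqueness of the mean can replace the half ball, and an extension from points to closed sets is proposed. One consequence of that conjecture, the absence of stickiness on complete Riemannian manifolds, has since been proved by Lytchak and Huckemann \cite{LH25}. The recent estimates for means under a positive curvature bound in \cite{BBS26,Sch26} concern distributions within a half ball.

We prove the conjectured equivalence in Section \ref{scn:all} and remove the pull condition in Section \ref{scn:sample}. Closed sets are treated in Section \ref{scn:sets}, and \cite[Conjecture 4.34]{LTH23} is proved in Section \ref{scn:prism}. Section \ref{scn:counter} contains the counterexamples. The rest of this introduction lists the flavors, the scenarios and the results.

\subsection{Flavors of Stickiness}

Let $A,S\subseteq M$ be closed, $\cQ^q_A:=\{Q\in\cP^q(M):\supp Q\subseteq A\}$ and $P\in\cQ_A^q$. Write $P_y^t:=(1-t)P+t\delta_y$, and let $P_n$ be the empirical measure of the first $n$ terms of an i.i.d.\ sequence $X_1,X_2,\ldots$ with law $P$. We say that $Q$ \emph{has its means in} $S$ if $\emptyset\neq\fb(Q)\subseteq S$. Except in Section \ref{scn:sets}, $S=\{\mu\}$. The distribution $P$ is called
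\begin{description}
\item[Wasserstein sticky] $(\mathrm W_q^A)$ if all $Q$ in some $W_q$-neighborhood of $P$ in $\cQ^q_A$ have their means in $S$, where $W_q$ is the $q$-th Wasserstein distance;
\item[perturbation sticky] $(\mathrm P^A)$ if each $y\in A$ admits $t_y\in(0,1)$ such that $P_y^t$ has its means in $S$ for $0\leq t\leq t_y$;
\item[sample sticky] (S) if, almost surely, $P_n$ has its means in $S$ for all large $n$;
\item[directionally sticky] $(\nabla)$ if $\fb(P)=\{\mu\}$ and $\nabla_\sigma F_P(\mu)>0$ for all $\sigma$ in the space of directions $\Sigma_\mu$.
\end{description}
Here $\nabla_\sigma$ is the one-sided derivative along a unit speed geodesic with direction $\sigma$. In our scenarios $\nabla_\sigma F_P(\mu)=-P\phi_\sigma$, where $\phi_\sigma$ is the \emph{pull} of Definition \ref{def:pull}. The \emph{pull condition} (pc) asks that no $\phi_\sigma$ vanishes $P$-almost surely, and (Spc) stands for (S) together with (pc). We add one flavor and call $P$
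\begin{description}
\item[relatively directionally sticky] $(\nabla_{\rm rel})$ if there is $c>0$ with $\nabla_\sigma F_P(\mu)\geq c\,P|\phi_\sigma|$ for all $\sigma\in\Sigma_\mu$.
\end{description}

\subsection{Three Scenarios}

A CAT$(\kappa)$ space is CAT$(\kappa')$ for all $\kappa'\geq\kappa$, so after rescaling we only need $\kappa\in\{0,1\}$. Put $R_0=\infty$ and $R_1=\pi$. As in \cite{BH99,LTH23}, a CAT$(\kappa)$ space is required to have geodesics only between points at distance less than $R_\kappa$. A Hadamard space is a complete CAT$(0)$ space.
\begin{description}
\item[Scenario A:] $M$ is geodesic and locally compact, some closed ball around $\mu$ is CAT$(\kappa)$, and $\Sigma_\mu$ is compact. There is no condition on $P\in\cP^1(M)$.
\item[Scenario B:] $M$ is CAT$(\kappa)$, the completion $\cl(\Sigma_\mu)$ has finite dimension, $P\in\cP^1(M)$ and $A=\supp P$. If $\kappa=1$, we also require $\sup_Ar<\pi$ and $P(r\cot r)>0$.
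\item[Scenario C:] $M$ is a Hadamard space in which every geodesic extends to a line, $S\neq M$ is any closed set, and $\fb(P)=\{\mu\}$.
\end{description}
If $M$ is locally compact and geodesically complete near $\mu$, then $\Sigma_\mu$ is compact and finite dimensional, see (G4) below. Thus Scenario A contains all geodesic spaces covered by \cite[Theorem 4.22]{LTH23}. By Lemma \ref{lem:half}, Scenario B contains all spaces and distributions covered by that theorem, with $\mu$ the mean. Scenarios B and C do not require local compactness.

\subsection{Relating the Flavors}

Our two main results, Theorems \ref{thm:A} and \ref{thm:B}, are
\begin{align*}
\text{Scenario A:}&\qquad (\mathrm W_q^M)\iff(\mathrm P^M)\iff(\mathrm{Spc})\iff(\nabla),\\
\text{Scenario B:}&\qquad (\mathrm W_q^{\supp P})\iff(\mathrm P^{\supp P})\iff(\mathrm S)\iff(\nabla_{\rm rel}).
\end{align*}
The second line implies a dichotomy (Corollary \ref{cor:half}). For boundedly supported $P$, the probability that the sample mean equals $\mu$ either tends to $1$ exponentially fast or has upper limit at most $1/2$. In Scenario C, the $W_1$-distance from $P$ to the distributions with mean outside $S$ equals the infimum of the slope of $F_P$ outside $S$ (Theorem \ref{thm:C}).

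In every space, as in \cite[Theorem 2.12]{LTH23},
\begin{equation}\label{eq:easy}
(\mathrm W_1^A)\Longrightarrow(\mathrm W_q^A)\Longrightarrow(\mathrm P^A)\text{ and }(\mathrm S)\qquad\text{for }P\in\cQ_A^q,
\end{equation}
because $W_1\leq W_q$, $W_q^q(P,P_y^t)\leq t\,W_q^q(P,\delta_y)$ and $W_q(P_n,P)\to0$ almost surely.

\subsection{Notation and Known Facts}

With $s=d(\mu,x)$, the triangle inequality gives
\begin{equation}\label{eq:f}
\tfrac12s^2-s\,r(z)\leq f_x(z)\leq\tfrac12s^2+s\,r(z).
\end{equation}
Geodesics are minimizing and have unit speed, and $B_\varrho(x)$ is an open ball. The space $\Sigma_x$ consists of the directions of geodesics issuing from $x$, with the angle $\angle$ as metric. In a CAT$(\kappa)$ space, $\dir_xz$ is the direction of the unique geodesic from $x$ to $z\in B_{R_\kappa}(x)\setminus\{x\}$. The Euclidean cone over $\cl(\Sigma_x)$ is $T_x$. On it we write $|s\sigma|=s$ and $\langle s\sigma,u\tau\rangle=su\cos\angle(\sigma,\tau)$, and $\log_xz=d(x,z)\dir_xz$. We use the following facts about complete CAT$(\kappa)$ spaces, separable or not.
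\begin{enumerate}
\item[(G1)] If $y,z$ have distances $s,u\in(0,R_\kappa)$ from $x$ and $\theta=\angle(\dir_xy,\dir_xz)$, then
\begin{align*}
d^2(y,z)&\geq s^2+u^2-2su\cos\theta&&(\kappa=0),\\
d(y,z)&\geq\arccos(\cos s\cos u+\sin s\sin u\cos\theta)&&(\kappa=1).
\end{align*}
For perimeter less than $2R_\kappa$ this is \cite[II.1.7]{BH99}. Otherwise it holds because spherical triangles have perimeter at most $2\pi$. In particular, $\dir_x$ is continuous.
\item[(G2)] If $\gamma$ is a geodesic from $x$ with direction $\sigma$ and $0<d(x,z)<R_\kappa$, then $d(\gamma(t),z)$ has right derivative $-\cos\angle(\sigma,\dir_xz)$ at $0$. The space $\cl(\Sigma_x)$ is CAT$(1)$ and $T_x$ is Hadamard \cite[II.3.6, II.3.19]{BH99}.
\item[(G3)] Dimension means the geometric dimension of \cite{Kle99}: it is $0$ for discrete spaces and $1+\sup_x\dim\cl(\Sigma_x)$ otherwise. An ultralimit of CAT$(\kappa)$ spaces of dimension at most $m$ is a complete CAT$(\kappa)$ space of dimension at most $m$; see \cite[Lemma 11.1]{Lyt05} and \cite[Section 2.1]{CL10}.
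\item[(G4)] If the space is locally compact and geodesics are locally extendible near $x$, then $\Sigma_x$ is compact, finite dimensional and geodesically complete \cite[Section 5]{LN19}.
\item[(G5)] On a Hadamard space, a separably supported $Q$ with finite first moment has a unique mean $b$, and $F_Q(x)\geq F_Q(b)+\frac12d^2(b,x)$ \cite[Propositions 4.3, 4.4]{Stu03}. Moreover, $|\nabla_\sigma F_P(x)-\nabla_\sigma F_Q(x)|\leq W_1(P,Q)$ \cite[Theorem 4.18]{LTH23}.
\end{enumerate}
We also need two standard facts from probability, see \cite{Kal02}. The first is Skorokhod's representation. The second combines the strong law with the oscillation of centered random walks.
\begin{enumerate}
\item[(F1)] If $W_1(Q_k,P)\to0$, there are random points $Z_k\sim Q_k$ and $Z\sim P$ with $Z_k\to Z$ a.s.\ and $\EE r(Z_k)\to\EE r(Z)$.
\item[(F2)] If $\psi$ is $P$-integrable, $P\psi\geq0$ and $P(\psi\neq0)>0$, then $\limsup_n\sum_{i\leq n}\psi(X_i)=\infty$ a.s.
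\end{enumerate}

\section{Stickiness Without the Half Ball}\label{scn:all}

In Scenario A the Fr\'echet function need not be convex near $\mu$, and its directional derivatives need not depend continuously on $P$. We replace both properties by one semicontinuity estimate. By the Hopf--Rinow theorem, closed balls in $M$ are compact.

\subsection{The Pull on the Cut Locus}

\begin{definition}[The pull]\label{def:pull}
For $z\neq\mu$ let $D(z)\subseteq\Sigma_\mu$ be the set of directions of all geodesics from $\mu$ to $z$. For $\sigma\in\Sigma_\mu$ put $\phi_\sigma(\mu):=0$ and, if $D(z)\neq\emptyset$,
\[
\phi_\sigma(z):=r(z)\sup_{\tau\in D(z)}\cos\angle(\sigma,\tau).
\]
\end{definition}

Where geodesics are unique, this is the pull of \cite{LTH23}. Part (ii) of the next lemma is the usual first variation formula, cf.\ \cite[Section 4.5]{BBI01}. What we need in addition is part (i), where the data point and the direction both move.

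\begin{lemma}\label{lem:lsc}
In Scenario A the following hold.
\begin{enumerate}
\item[(i)] If $0<s_k:=d(\mu,x_k)\to0$, $\dir_\mu x_k\to\sigma$ and $z_k\to z$, then $\liminf_kf_{x_k}(z_k)/s_k\geq-\phi_\sigma(z)$.
\item[(ii)] Each $\phi_\sigma$ is measurable, and $\nabla_\sigma F_Q(\mu)=-Q\phi_\sigma$ for all $Q\in\cP^1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking the ball, we may assume that it is CAT$(1)$ and has radius $\varrho<\pi/2$.

(i) For $z=\mu$ use \eqref{eq:f}. Otherwise pass to a subsequence realizing the lower limit, and fix $0<a<\min\{\varrho,r(z)\}$. For large $k$ let $w_k$ be the point at distance $a$ from $x_k$ on a geodesic from $x_k$ to $z_k$. Along a further subsequence $w_k\to w$, where $r(w)=a$ and $d(w,z)=r(z)-a$. So $w$ lies on a geodesic from $\mu$ to $z$, and $\tau:=\dir_\mu w\in D(z)$.

Put $b_k=r(w_k)$ and $\theta_k=\angle(\dir_\mu x_k,\dir_\mu w_k)$. Then $b_k\to a$, $\theta_k\to\angle(\sigma,\tau)$ and
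\[
d(x_k,z_k)-r(z_k)\geq a+d(w_k,z_k)-\big(b_k+d(w_k,z_k)\big)=a-b_k.
\]
By (G1), $\cos a\leq\cos b_k+\sin s_k\sin b_k\cos\theta_k$. The mean value theorem yields $c_k\to a$ with
\[
(a-b_k)\sin c_k\geq-\sin s_k\sin b_k\cos\theta_k.
\]
Hence $\liminf_k(d(x_k,z_k)-r(z_k))/s_k\geq-\cos\angle(\sigma,\tau)$. Multiplication by $\frac12(d(x_k,z_k)+r(z_k))\to r(z)$ proves (i).

(ii) Let $\gamma$ have direction $\sigma$, let $z\neq\mu$ and $\tau\in D(z)$. Choose $w\in B_\varrho(\mu)\setminus\{\mu\}$ on a geodesic from $\mu$ to $z$ with direction $\tau$. By (G2),
\[
d(\gamma(t),z)-r(z)\leq d(\gamma(t),w)-r(w)=-t\cos\angle(\sigma,\tau)+o(t).
\]
As $\tau$ was arbitrary, this and (i) give $f_{\gamma(t)}(z)/t\to-\phi_\sigma(z)$, which is also true for $z=\mu$. So $\phi_\sigma$ is measurable, and dominated convergence applies by \eqref{eq:f}.
\end{proof}

\subsection{Equivalence of the Flavors in Scenario A}

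\begin{theorem}\label{thm:A}
In Scenario A let $q\geq1$ and $P\in\cP^q(M)$. Then the following are equivalent for stickiness at $\mu$.
\begin{enumerate}
\item[$(\mathrm W_q^M)$] $P$ is Wasserstein sticky in $\cP^q(M)$.
\item[$(\mathrm P^M)$] $P$ is perturbation sticky for perturbations from all of $M$.
\item[$(\mathrm{Spc})$] $P$ is sample sticky and satisfies the pull condition.
\item[$(\nabla)$] $\mu$ is the unique mean of $P$ and $\nabla_\sigma F_P(\mu)>0$ for all $\sigma\in\Sigma_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
``$(\nabla)\Rightarrow(\mathrm W_1^M)$'': Every $F_Q$ is continuous and, by \eqref{eq:f}, has bounded sublevel sets, so $\fb(Q)\neq\emptyset$. If $(\mathrm W_1^M)$ fails, there are $Q_k\to P$ in $W_1$ and $x_k\in\fb(Q_k)$ with $s_k:=d(\mu,x_k)>0$. From $Q_kf_{x_k}\leq0$ and \eqref{eq:f} we get $s_k\leq2Q_kr$, so we may assume $x_k\to x$.

Take $Z_k,Z$ from (F1). Fatou's lemma, applied to the nonnegative variables $f_{x_k}(Z_k)/s_k+r(Z_k)$, gives
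\[
0\geq\liminf_k\frac{\EE f_{x_k}(Z_k)}{s_k}\geq\EE\Big[\liminf_k\frac{f_{x_k}(Z_k)}{s_k}\Big],
\]
and likewise along any subsequence. If $x\neq\mu$, the right-hand side equals $F_P(x)/d(\mu,x)$, which is positive because $\mu$ is the unique mean. If $x=\mu$, choose a subsequence with $\dir_\mu x_k\to\sigma\in\Sigma_\mu$. By Lemma \ref{lem:lsc} the right-hand side is then at least $\nabla_\sigma F_P(\mu)>0$. Both cases are contradictory.

Since $(\nabla)$ clearly implies (pc), \eqref{eq:easy} now gives $(\nabla)\Rightarrow(\mathrm W_q^M)\Rightarrow(\mathrm P^M)$ and $(\nabla)\Rightarrow(\mathrm{Spc})$. For the two remaining implications we argue as in \cite[Theorem 4.21]{LTH23}.

``$(\mathrm P^M)\Rightarrow(\nabla)$'': The case $t=0$ gives $\fb(P)=\{\mu\}$. Given $\sigma$, take $y\neq\mu$ on a geodesic with this direction. Then $\phi_\sigma(y)=r(y)$, and for $t=t_y$,
\[
0\leq\nabla_\sigma F_{P_y^t}(\mu)=(1-t)\nabla_\sigma F_P(\mu)-t\,r(y).
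\]

``$(\mathrm{Spc})\Rightarrow(\nabla)$'': Let $x\neq\mu$ and $\sigma\in\Sigma_\mu$. Almost surely $\sum_{i\leq n}f_x(X_i)>0$ and $\sum_{i\leq n}\phi_\sigma(X_i)\leq0$ for all large $n$. Neither $f_x$ nor, by (pc), $\phi_\sigma$ vanishes a.s. So (F2), applied to $-f_x$ and to $\phi_\sigma$, forces $Pf_x>0$ and $P\phi_\sigma<0$.
\end{proof}

\begin{remark}
The theorem is stronger than \cite[Theorem 4.22]{LTH23} even for $P$ on a half ball, because the competing distributions are unrestricted. For compact $M$, total variation stickiness can be added to the list, since $W_1\leq\operatorname{diam}(M)\,\mathrm{TV}$ and $\mathrm{TV}(P,P_y^t)\leq t$.
\end{remark}

\section{Sample Stickiness Without the Pull Condition}\label{scn:sample}

Without (pc), sample stickiness does not imply $(\mathrm P^M)$. The example in \cite[Example 2.15]{LTH23} is a distribution on a tripod orthogonal to the spine of an open book. There, only perturbations off the support move the mean. We show that this is always so in Scenario B.

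\subsection{Balanced Distributions}

Let $M$ be CAT$(\kappa)$ and let $Q\in\cP^1(M)$ satisfy $r<R_\kappa$ a.s. By (G2) and \eqref{eq:f}, $\nabla_\sigma F_Q(\mu)=-Q\phi_\sigma$. We call $Q$ \emph{balanced} if $Q\phi_\sigma\leq0$ for all $\sigma\in\Sigma_\mu$. This is necessary for $\mu\in\fb(Q)$. Put $h:=1$ if $\kappa=0$, and $h:=r\cot r$, with $h(\mu)=1$, if $\kappa=1$.

Within half balls, the first order characterization of the mean is due to Yokota \cite{Yok16}, and quadratic growth estimates are in \cite{BBS26,Sch26}. We prove the version that we need.

\begin{lemma}\label{lem:growth}
Let $Q$ be as above with $h$ integrable. Let $x\neq\mu$, $s=d(\mu,x)$ and, if $s<R_\kappa$, $\sigma=\dir_\mu x$. Then
\[
F_Q(x)\geq\begin{cases}
\frac12s^2+s\,\nabla_\sigma F_Q(\mu)&\text{if }\kappa=0,\\
(1-\cos s)\,Qh+\sin s\,\nabla_\sigma F_Q(\mu)&\text{if }\kappa=1,\ s<\pi,\\
2\,Qh&\text{if }\kappa=1,\ s\geq\pi.
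\end{cases}
\]
In particular, if $Qh>0$, then $\fb(Q)=\{\mu\}$ if and only if $Q$ is balanced.
\end{lemma}

\begin{proof}
For $\kappa=0$ integrate (G1). Let $\kappa=1$. The function $g=\frac12\arccos^2$ is convex on $[-1,1]$, since $g'(\cos u)=-u/\sin u$ decreases in $u\in(0,\pi)$. Let $0<r=r(z)<\pi$ and $s<\pi$, and put $c=\cos s\cos r+\sin s\sin r\cos\angle(\sigma,\dir_\mu z)$. By (G1),
\[
f_x(z)\geq g(c)-g(\cos r)\geq\frac{r}{\sin r}(\cos r-c)=(1-\cos s)h(z)-\sin s\,\phi_\sigma(z).
\]
For $s\geq\pi$ we have $d(x,z)\geq\pi-r$, and the same estimate with $c=-\cos r$ gives $f_x(z)\geq2h(z)$. Both bounds also hold at $z=\mu$. Now integrate.
\end{proof}

\begin{lemma}\label{lem:half}
Let $\kappa=1$ and let $P$ be concentrated on a half ball $B_{\pi/2}(x_0)$ containing $\mu$. Then $\sup_{\supp P}r<\pi$, and if $P$ is balanced, then $Ph>0$.
\end{lemma}

\begin{proof}
Put $s=d(\mu,x_0)<\pi/2$. On $\supp P$ we have $r\leq s+\pi/2$. If $s=0$, then $h>0$ a.s. Otherwise let $\sigma=\dir_\mu x_0$. For $z\neq\mu$ in the half ball, (G1) gives
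\[
0<\frac{r(z)}{\sin r(z)}\cos d(x_0,z)\leq\cos s\;h(z)+\sin s\;\phi_\sigma(z),
\]
and the right-hand side is also positive at $z=\mu$. Hence $\cos s\,Ph>-\sin s\,P\phi_\sigma\geq0$.
\end{proof}

\subsection{Reducing the Space of Directions}

The balanced distributions form a convex set. The next proposition says that a distribution which is not an interior point of this set can be separated from it by a nonzero linear functional. For infinite dimensional convex sets this is false in general.

The proof discards a direction whose pull vanishes identically by passing to the space of directions \emph{at that direction}. This passage is related to the limit logarithms of \cite{BL18,MMT23}, and its repeated use is a metric analogue of facial reduction in convex programming \cite{BW81}.

\begin{proposition}\label{prop:alt}
In Scenario B one of the following holds.
\begin{enumerate}
\item[(a)] All $Q$ in some $W_1$-neighborhood of $P$ in $\cQ_A^1$ are balanced.
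\item[(b)] There is a continuous $\psi:A\to\RR$, not identically zero, with $|\psi|\leq r$ and $P\psi\geq0$, such that $Q\psi\leq0$ for every balanced $Q\in\cQ^1_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A=\{\mu\}$, then (a) holds, so assume otherwise. Consider pairs $(\Sigma,\xi)$, where $\Sigma$ is a complete, finite dimensional CAT$(1)$ space of diameter at most $\pi$ and $\xi:A\setminus\{\mu\}\to\Sigma$ is continuous. For $\sigma\in\Sigma$ define
\[
\psi_\sigma(z):=r(z)\cos d_\Sigma(\sigma,\xi(z)),\qquad\psi_\sigma(\mu):=0.
\]
Then $|\psi_\sigma|\leq r$ and $|\psi_\sigma-\psi_\tau|\leq r\,d_\Sigma(\sigma,\tau)$, so $Q\psi_\sigma$ is continuous in $\sigma$. Furthermore,
\begin{equation}\label{eq:equi}
|\psi_\sigma(z)-\psi_\sigma(z')|\leq e(z,z'):=|r(z)-r(z')|+\min\{r(z),r(z')\}\,d_\Sigma(\xi(z),\xi(z')),
\end{equation}
where the last term is $0$ if $z$ or $z'$ equals $\mu$. The function $e$ is continuous on $A\times A$, vanishes on the diagonal and is at most $\pi(r(z)+r(z'))$. In particular, the $\psi_\sigma$ are equicontinuous.

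Call $(\Sigma,\xi)$ a \emph{model} if, for every $Q\in\cQ_A^1$,
\[
Q\text{ is balanced}\iff Q\psi_\sigma\leq0\ \text{ for all }\sigma\in\Sigma.
\]
The pair $(\cl(\Sigma_\mu),\dir_\mu)$ is a model. Fix a model $(\Sigma,\xi)$ of least dimension.

\emph{Step 1: we may assume that $\sigma\mapsto P\psi_\sigma$ attains its supremum.}
Let $\omega$ be a nonprincipal ultrafilter on $\mathbb N$ and $\Sigma^\omega\supseteq\Sigma$ the ultrapower. By (G3) it is a complete CAT$(1)$ space with $\dim\Sigma^\omega\leq\dim\Sigma$, and its diameter is at most $\pi$. If $\sigma\in\Sigma^\omega$ is represented by $(\sigma_k)$, then $\psi_\sigma=\lim_\omega\psi_{\sigma_k}$ pointwise. By equicontinuity, this convergence along $\omega$ is uniform on compact subsets of $A$. For $Q\in\cQ_A^1$ the finite measure $r\,\mathrm dQ$ is tight, and therefore
\[
Q\psi_\sigma=\lim\nolimits_\omega Q\psi_{\sigma_k}.
\]
So the suprema of $Q\psi_\sigma$ over $\Sigma$ and over $\Sigma^\omega$ agree, and the latter is attained at the point represented by a maximizing sequence. Thus $(\Sigma^\omega,\xi)$ is again a model of least dimension, and we replace $\Sigma$ by $\Sigma^\omega$.

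\emph{Step 2: no $\psi_\sigma$ vanishes identically on $A$.}
Suppose that $\psi_\sigma\equiv0$, that is, $d_\Sigma(\sigma,\xi(z))=\pi/2$ for all $z\in A\setminus\{\mu\}$. Let $\Sigma'$ be the completed space of directions of $\Sigma$ at $\sigma$, and put $\xi':=\dir_\sigma\circ\,\xi$. The space $\Sigma$ contains a geodesic of length $\pi/2$, so it is not discrete. By (G1)--(G3), $\xi'$ is continuous and $\Sigma'$ is a complete CAT$(1)$ space of diameter at most $\pi$ with $\dim\Sigma'<\dim\Sigma$. Denote the functions belonging to $(\Sigma',\xi')$ by $\psi'_\eta$, $\eta\in\Sigma'$. We obtain a contradiction by showing that this pair is a model. Let $Q\in\cQ_A^1$.

Assume that $Q$ is balanced, and let $\gamma$ be a geodesic in $\Sigma$ from $\sigma$ with direction $\eta$. By (G2),
\[
d_\Sigma(\gamma(u),\xi(z))=\tfrac\pi2-u\cos\angle(\eta,\xi'(z))+o(u).
\]
So $\psi_{\gamma(u)}/u\to\psi'_\eta$ pointwise as $u\searrow0$, and $|\psi_{\gamma(u)}|/u\leq r$. By dominated convergence, $Q\psi'_\eta=\lim_{u\searrow0}Q\psi_{\gamma(u)}/u\leq0$. Such $\eta$ are dense, so this holds for all $\eta\in\Sigma'$.

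Conversely, assume that $Q\psi'_\eta\leq0$ for all $\eta\in\Sigma'$. Let $\tau\in\Sigma$ and $u=d_\Sigma(\sigma,\tau)$. If $0<u<\pi$, put $\eta=\dir_\sigma\tau$. Then (G1), with side lengths $u$ and $\pi/2$, gives
\[
\cos d_\Sigma(\tau,\xi(z))\leq\sin u\,\cos\angle(\eta,\xi'(z)),
\]
and hence $Q\psi_\tau\leq\sin u\;Q\psi'_\eta\leq0$. If $u=0$, then $\psi_\tau=0$. If $u=\pi$, then $d_\Sigma(\tau,\xi(z))\geq\pi/2$ by the triangle inequality, so $\psi_\tau\leq0$. Thus $Q$ is balanced, which completes Step 2.

\emph{Step 3: conclusion.}
Let $\sigma$ maximize $P\psi_\sigma$. If $P\psi_\sigma\geq0$, then (b) holds with $\psi=\psi_\sigma$, by Step 2. Suppose that $P\psi_\sigma<0$. Let $Q_k\in\cQ_A^1$ converge to $P$ in $W_1$, and take $Z_k,Z$ from (F1). Then $e(Z_k,Z)\to0$ a.s., and the majorants $\pi(r(Z_k)+r(Z))$ converge a.s.\ and in mean. So $\EE e(Z_k,Z)\to0$, and by \eqref{eq:equi},
\[
\sup_{\tau\in\Sigma}Q_k\psi_\tau\leq P\psi_\sigma+\EE e(Z_k,Z)<0
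\]
for large $k$. This proves (a).
\end{proof}

\subsection{Equivalence of the Flavors in Scenario B}

\begin{theorem}\label{thm:B}
In Scenario B let $q\geq1$ and $P\in\cP^q(M)$, and recall that $A=\supp P$. Then the following are equivalent for stickiness at $\mu$.
\begin{enumerate}
\item[$(\mathrm S)$] $P$ is sample sticky.
\item[$(\mathrm W_q^A)$] $P$ is Wasserstein sticky among the distributions on its support.
\item[$(\mathrm P^A)$] $P$ is perturbation sticky for perturbations from its support.
\item[$(\nabla_{\rm rel})$] There is $c>0$ with $\nabla_\sigma F_P(\mu)\geq c\,P|\phi_\sigma|$ for all $\sigma\in\Sigma_\mu$.
\end{enumerate}
If they fail, then almost surely $\mu\notin\fb(P_n)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
We show that all four hold in case (a) of Proposition \ref{prop:alt} and that all four fail in case (b). For measurable $E$ and $c>0$, let $P^{E,c}\in\cQ^1_A$ have density $(1+c\mathbf 1_E)/(1+cP(E))$ with respect to $P$.

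\emph{Case (a).} The function $h$ is bounded and continuous on $A$, so $Qh>0$ for $Q\in\cQ_A^1$ near $P$. Lemma \ref{lem:growth} gives $(\mathrm W_1^A)$, and \eqref{eq:easy} gives the first three statements. The density of $P^{E,c}$ differs from $1$ by at most $c$, so $W_1(P,P^{E,c})\leq c\,Pr$ by Kantorovich--Rubinstein duality. Hence there is $c>0$ such that $P^{E,c}$ is balanced for all $E$. The choice $E=\{\phi_\sigma>0\}$ gives $cP\phi_\sigma^+\leq-P\phi_\sigma$, and thus
\[
P|\phi_\sigma|=2P\phi_\sigma^+-P\phi_\sigma\leq(1+2/c)\,\nabla_\sigma F_P(\mu).
\]

\emph{Case (b).} As $\psi$ is continuous and not identically zero on the support, $P(\psi\neq0)>0$. Since $P\psi\geq0$, also $P\psi^+>0$. Any $Q\in\cQ_A^1$ with $Q\psi>0$ is unbalanced, so that $\mu\notin\fb(Q)$.

By (F2), almost surely $P_n\psi>0$ infinitely often. This refutes (S) and proves the last assertion. For $y\in A$ with $\psi(y)>0$ we have $P_y^t\psi>0$ for all $t>0$, which refutes $(\mathrm P^A)$. If $(\nabla_{\rm rel})$ held with constant $c$, every $P^{E,c}$ would be balanced. But $P^{E,c}\psi>0$ for $E=\{\psi>0\}$.
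\end{proof}

\begin{remark}
If $\Sigma_\mu$ is compact and (pc) holds, the continuous function $\sigma\mapsto P|\phi_\sigma|$ has a positive minimum, and $(\nabla_{\rm rel})$ reduces to $(\nabla)$.
\end{remark}

An exponential bound for boundedly supported, directionally sticky distributions was obtained under a covering number condition in \cite[Section 5.1]{LTH23}. It extends to sample sticky distributions and has a converse.

\begin{corollary}\label{cor:half}
In Scenario B the following hold.
\begin{enumerate}
\item[(i)] If $P$ is sample sticky and $Pe^{\lambda r}<\infty$ for some $\lambda>0$, there are $C,c>0$ with $\PP(\fb(P_n)\neq\{\mu\})\leq Ce^{-cn}$.
\item[(ii)] If $P\in\cP^2(M)$ is not sample sticky, then $\limsup_n\PP(\mu\in\fb(P_n))\leq1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem \ref{thm:B} there is $\epsilon>0$ such that $W_1(P_n,P)<\epsilon$ implies $\fb(P_n)=\{\mu\}$. The variables $W_1(P_m,P)\leq P_mr+Pr$ are uniformly integrable and tend to $0$ a.s. Fix $m$ with $\EE W_1(P_m,P)<\epsilon/2$, and cut the sample into $k=\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. By convexity of $W_1(\cdot,P)$,
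\[
n\,W_1(P_n,P)\leq m\sum_{j\leq k}Y_j+\sum_{km<i\leq n}\big(r(X_i)+Pr\big),
\]
where the $Y_j$ are independent copies of $W_1(P_m,P)$. All summands have a finite exponential moment. By Chernoff's bound, each of the two terms on the right reaches $n\epsilon/2$ only with exponentially small probability.

(ii) We are in case (b), so $\mu\in\fb(P_n)$ implies $P_n\psi\leq0$. The probability of the latter tends to $0$ if $P\psi>0$. If $P\psi=0$, it tends to $1/2$ by the central limit theorem.
\end{proof}

The value $1/2$ is attained by the weights $\frac12,\frac14,\frac14$ on the tips of a tripod with equal legs.

\section{Stickiness to Closed Sets}\label{scn:sets}

In Scenario C we identify $\fb(Q)$ with its only element. The \emph{slope} of $F_Q$ at $x\in M$ is
\[
\ell_Q(x):=\sup_{\sigma\in\Sigma_x}\max\{0,-\nabla_\sigma F_Q(x)\}.
\]
Lemma \ref{lem:growth}, with base point $x$ instead of $\mu$, gives
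\begin{equation}\label{eq:slope}
d(x,\fb(Q))\leq2\,\ell_Q(x).
\end{equation}
Directional stickiness will be replaced by a positive lower bound on the slope outside $S$. In optimization, this property is known as identifiability of $S$, see Lewis and Tian \cite{LT22}. The link to stickiness is that one added atom can almost cancel the slope.

\begin{lemma}\label{lem:cancel}
In Scenario C let $x\notin S$, $\ell=\ell_P(x)$, $R>0$ and $t=\ell/(R+\ell)$. Then there is $y$ with $d(x,y)=R$ and $\fb(P_y^t)\notin S$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $\fb(P)=x$ and any such $y$ works. Let $\ell>0$ and put $G(w)=-P\langle w,\log_x\cdot\,\rangle$ for $w\in T_x$. Up to a constant, $\frac12|w|^2+G(w)$ is the Fr\'echet function of the image of $P$ under $\log_x$. Minimizing along rays shows that its minimizer $v$ satisfies $|v|=\ell$ and $G(v)=-\ell^2$. Since $d^2(v,w)=|v|^2+|w|^2-2\langle v,w\rangle$, the first inequality of (G5) becomes
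\[
G(w)\geq-\langle v,w\rangle\qquad(w\in T_x).
\]
Choose $\delta>0$ with $2\ell\delta<d(x,S)$, and $\sigma\in\Sigma_x$ within angle $\delta$ of the direction of $v$. Extend a geodesic with direction $\sigma$ backwards through $x$ to a point $y$ at distance $R$. For $\tau\in\Sigma_x$ we have $\angle(\tau,\sigma)+\angle(\tau,\dir_xy)\geq\pi$. As $tR=(1-t)\ell$,
\[
\nabla_\tau F_{P_y^t}(x)\geq-(1-t)\ell\big(\cos\angle(\tau,\sigma)+\delta+\cos\angle(\tau,\dir_xy)\big)\geq-\ell\delta.
\]
By \eqref{eq:slope}, $d(x,\fb(P_y^t))\leq2\ell\delta<d(x,S)$.
\end{proof}

\begin{theorem}\label{thm:C}
In Scenario C, for $P\in\cP^1(M)$,
\[
\rho:=\inf\{W_1(P,Q):Q\in\cP^1(M),\ \fb(Q)\notin S\}=\inf_{x\notin S}\ell_P(x).
\]
If $S=\{\mu\}$, then also $\rho=\inf_{\sigma\in\Sigma_\mu}\nabla_\sigma F_P(\mu)$. For $P\in\cP^q(M)$ and any $a>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is $(\mathrm W_q^M)$ sticky to $S$.
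\item[(ii)] There is $t_0>0$ with $\fb(P_y^t)\in S$ for all $y\in B_a(\mu)$ and $0\leq t\leq t_0$.
\item[(iii)] $\inf_{x\notin S}\ell_P(x)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fb(Q)=x\notin S$, then $\ell_Q(x)=0$, so $\ell_P(x)\leq W_1(P,Q)$ by (G5). Conversely, for $x\notin S$ the perturbation of Lemma \ref{lem:cancel} satisfies
\[
\rho\leq W_1(P,P_y^t)\leq\frac{\ell}{R+\ell}\big(R+Pd(x,\cdot)\big)\longrightarrow\ell\qquad(R\to\infty).
\]
This proves the formula for $\rho$, and with it (iii) $\Rightarrow$ (i). The bound $W_q^q(P,P_y^t)\leq t\,W_q^q(P,\delta_y)$ gives (i) $\Rightarrow$ (ii). If (iii) fails, take $x_k\notin S$ with $\ell_P(x_k)\to0$. By \eqref{eq:slope}, $x_k\to\mu$, and Lemma \ref{lem:cancel} with $R=a/2$ shows that (ii) fails.

Finally let $S=\{\mu\}$ and $c=\inf_\sigma\nabla_\sigma F_P(\mu)$. By (G5), $W_1(P,Q)<c$ makes $Q$ balanced, so $\rho\geq c$. Given $c'>c$, choose $\sigma$ with $\nabla_\sigma F_P(\mu)<c'$, a point $y$ at distance $R$ in direction $\sigma$, and $t=c'/(R+c')$. Then $\nabla_\sigma F_{P_y^t}(\mu)<0$, so $\rho\leq t(R+Pr)\to c'$ as $R\to\infty$.
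\end{proof}

\begin{remark}
The uniformity in (ii) is needed even in $\RR^2$. The complement $S$ of $\{(u,v):u>0,\ u^2<v<2u^2\}$ contains an initial segment of every ray from $0$, but no neighborhood of $0$. So $\delta_0$ is perturbation sticky to $S$, but not Wasserstein sticky.
\end{remark}

\section{Prismatic Points}\label{scn:prism}

Following \cite{LTH23}, the \emph{shadow} of $\sigma\in\Sigma_\mu$ is the set of directions at angle $\pi$ from $\sigma$, and $\mu$ is \emph{prismatic} if every shadow has at least two elements. The last assertion of the next theorem is \cite[Conjecture 4.34]{LTH23}, which was proved there for disconnected $\Sigma_\mu$. We need neither local compactness nor geodesic completeness. Convexity of directional derivatives on the tangent cone is also used in \cite{MMT23}.

\begin{theorem}\label{thm:prism}
Let $M$ be CAT$(\kappa)$ and let $P\in\cP^1(M)$ satisfy $r<R_\kappa$ a.s. If $\nabla_\sigma F_P(\mu)=0$ for all $\sigma\in\Sigma_\mu$, then for $P$-almost every $z\neq\mu$ the shadow of $\dir_\mu z$ has at most one element. In particular, at a prismatic point $\mu$ all directional derivatives of $F_P$ vanish if and only if $P=\delta_\mu$.
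\end{theorem}

\begin{proof}
For a unit vector $w\in T_\mu$, the function $v\mapsto-\langle v,w\rangle=\lim_{t\to\infty}(d(v,tw)-t)$ is convex, since $T_\mu$ is Hadamard. So for $v,v'\in T_\mu$ with midpoint $m$,
\[
J(z):=2\langle m,\log_\mu z\rangle-\langle v,\log_\mu z\rangle-\langle v',\log_\mu z\rangle
\]
is nonnegative and continuous on $B_{R_\kappa}(\mu)$. By hypothesis, homogeneity and density, each of the three terms has $P$-integral zero. Hence $J$ vanishes on $\supp P\cap B_{R_\kappa}(\mu)$, for every choice of $v,v'$.

Let $z\neq\mu$ lie in this set and let $v,v'$ be unit vectors in the shadow of $\dir_\mu z$. Then $\langle m,\log_\mu z\rangle=-r(z)$, so $|m|\geq1$. The CAT$(0)$ inequality gives $|m|^2\leq1-\frac14d^2(v,v')$. Thus $v=v'$.
\end{proof}

Theorem \ref{thm:A} also removes the half ball from the existence criterion \cite[Theorem 4.29]{LTH23}.

\begin{corollary}
In Scenario A let geodesics be locally extendible near $\mu$. Then some $P\in\cP^1(M)$ is $(\mathrm W_1^M)$ sticky at $\mu$ if and only if $\mu$ is prismatic.
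\end{corollary}

\begin{proof}
By extendibility, all shadows are nonempty. Suppose that the shadow of $\sigma$ is $\{\tau\}$. By (G4), every geodesic in $\Sigma_\mu$ from $\sigma$ extends to length $\pi$, and it then ends at $\tau$. So $\angle(\sigma,\eta)+\angle(\eta,\tau)=\pi$ for all $\eta\in\Sigma_\mu$. Hence $\phi_\sigma+\phi_\tau\geq0$ on $M$, and no $P$ satisfies $(\nabla)$.

For prismatic $\mu$ we use the construction of \cite{LTH23}. Given $\tau$, choose $\sigma$ in its shadow and $\tau'\neq\tau$ in the shadow of $\sigma$. The function $2\cos\angle(\cdot,\sigma)+\cos\angle(\cdot,\tau)+\cos\angle(\cdot,\tau')$ is nonpositive on $\Sigma_\mu$ and negative at $\tau$. By compactness, a finite sum of such functions is negative everywhere. Place atoms with the corresponding weights and directions at a small common distance $a$ from $\mu$. All directional derivatives of the resulting $P$ are positive. Moreover, $F_P(x)>0$ for $d(\mu,x)>2a$ by \eqref{eq:f}, and for $0<d(\mu,x)\leq2a$ by Lemma \ref{lem:growth}. So $(\nabla)$ holds.
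\end{proof}

\section{Counterexamples}\label{scn:counter}

We use Reshetnyak's theorem that gluing CAT$(\kappa)$ spaces along complete convex subsets gives a CAT$(\kappa)$ space \cite[II.11.1, II.11.3]{BH99}.

\subsection{The Hypotheses of Scenario A}

\begin{example}[No curvature bound, or no geodesics]
On $\RR^2$ with the $\ell^1$ metric let $\mu=0$ and let $P$ be uniform on $(\pm1,0),(0,\pm1)$. Averaging $f_x(z)\geq d(x,z)-1$ gives $F_P(x)\geq\frac12d(\mu,x)$, so $(\mathrm P^M)$ holds by \eqref{eq:f}. Small translations of $P$ move the mean, so $(\mathrm W_q^M)$ fails.

The subspace $\RR\times\{0,4\}$ is locally compact, geodesically complete and CAT$(1)$, but not geodesic. For $P=\frac34\delta_{(0,0)}+\frac14\delta_{(0,4)}$ we have $F_P(u,0)=\frac12u^2+|u|$ and $F_P(u,4)\geq4$. So $(\nabla)$ holds, and translations again refute $(\mathrm W_q^M)$. The conjecture of \cite[Section 7]{LTH23} must therefore be read for geodesic spaces.
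\end{example}

\begin{example}[Noncompact $\Sigma_\mu$]
Take a tripod with center $\mu$ and tips $a_1,a_2,a_3$ at distance $1$. For $k\geq1$ put $\epsilon_k=4^{-k}$. Let $Y_k$ consist of three Euclidean triangles $\mu a_iy_k$, each with angle $\pi/2+\epsilon_k$ at $\mu$, glued along a common side $[\mu,y_k]$ of length $2^{-k}$. The tripod is convex in $Y_k$, and gluing all $Y_k$ along it gives a compact Hadamard space $M$. Let $P$ be uniform on the tips. If $\sigma$ points into the triangle $\mu a_iy_k$ at angle $\theta$ from $a_i$, then
\[
3\nabla_\sigma F_P(\mu)=2\cos\big((\theta-2\epsilon_k)^+\big)-\cos\theta\geq\max\{\cos\theta,\sin\epsilon_k\}.
\]
So $(\nabla)$ holds. By the same computation, all weights of at most $1/2$ on the tips are balanced, which gives (Spc). For $y\in Y_m$ and $k\neq m$ we have $\phi_\sigma(y)\leq r(y)\cos\theta$. Hence $\phi_\sigma(y)\leq3r(y)\nabla_\sigma F_P(\mu)/\sin\epsilon_m$ for all $\sigma$, which gives $(\mathrm P^M)$. However, $F_{P_{y_k}^t}$ has derivative $(1-t)\sin\epsilon_k-t2^{-k}$ towards $y_k$, and this is negative for $t=2^{1-k}$. So $(\mathrm W_q^M)$ fails.
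\end{example}

\subsection{The Hypotheses of Scenario B}

\begin{example}[Infinite dimension]\label{ex:inf}
Let $M$ be the $\ell^2$ product of tripods with legs of length $2^{-k}$, $k\geq1$. It is a compact Hadamard space, and means are computed coordinatewise. Let $\mu$ be the sequence of centers, and let $P$ have independent coordinates, each uniform on the three tips. Then $(\mathrm P^A)$ holds with $t_y=1/4$, since no leg receives weight above $1/2$. For each $n$, however, almost surely some coordinate is the same for all of $X_1,\ldots,X_n$. So the sample mean is never $\mu$.
\end{example}

\begin{example}[The closed half ball]\label{ex:closed}
Theorem \ref{thm:B} fails already for $r\equiv\pi/2$ on $A$, where $Ph=0$. On the unit sphere let $N$ be the north pole and $\mu$ a point of the equator. Let $x_k$ lie on the equator at distance $2^{-k}$ east of $\mu$, and $p_k\in[\mu,N]$ at distance $2^{-k}$ from $N$. For $k\geq1$ let $\Delta_k$ be a separate copy of the solid triangle $\mu x_kN$, and call its top vertex $z_k$. Glue $\Delta_{k+1}$ to $\Delta_k$ along the solid triangle $K_k=\mu x_{k+1}p_k$. The completion of the union adds one point $z_\infty=\lim z_k$ and is a compact CAT$(1)$ space. Put $I=[\mu,x_1]$ and $x_\infty=\mu$.

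For $x\in I$ and $1\leq k\leq\infty$ we have $d(x,z_k)=\pi/2$ if $x\in[\mu,x_k]$, and $d(x,z_k)>\pi/2$ otherwise. Indeed, let $x\in(x_{m+1},x_m]$ and $m<k<\infty$. Every path from $x$ to $z_k$ meets $K_m$, and on the sphere $K_m$ is disjoint from $[x,N]$. As the natural map to the sphere is $1$-Lipschitz, $d(x,z_k)$ exceeds $\pi/2$ by an amount independent of $k$. This also covers $k=\infty$.

Let $M$ consist of three copies of this space glued along $I$, and let $A$ be the set of all copies of the $z_k$, $k\leq\infty$. Then $\Sigma_\mu$ is a tripod with legs of length $\pi/2$, centered at the direction of $I$. Let $Q\in\cQ_A^1$ give mass $w_i<1/2$ to the $i$-th copy, $i=1,2,3$. At angle $u$ from the center on the $i$-th leg, $\nabla_\sigma F_Q(\mu)=\frac\pi2(1-2w_i)\sin u$. By Lemma \ref{lem:growth}, $F_Q>0$ off $I$. Therefore
\[
\fb(Q)=[\mu,x_m],\qquad m=\sup\{k\leq\infty:Q\text{ charges a copy of }z_k\}.
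\]
Let $P$ give mass $1/3$ to each copy and charge all copies of all $z_k$, $k<\infty$. Then $\supp P=A$, the mean $\mu$ is unique, and $(\mathrm P^A)$ and $(\nabla_{\rm rel})$ hold. Approximation by distributions charging finitely many finite indices refutes $(\mathrm W_q^A)$. Finally, (S) holds if and only if $P$ charges a copy of $z_\infty$. Thus $(\mathrm P^A)\not\Rightarrow(\mathrm S)\not\Rightarrow(\mathrm W_q^A)$.
\end{example}

\begin{example}[Support reaching distance $\pi$]\label{ex:anti}
Glue three unit hemispheres along their boundary circle, and let $\mu,\nu$ be antipodal on that circle. Let $A$ be the union of the three half great circles from $\mu$ to $\nu$ through the poles. Let $P$ be invariant under permutations of these arcs, with support $A$, $P(\{\nu\})=0$ and $Ph>0$. For $\sigma$ at angle $u$ from the circle, the pull on $A\setminus\{\nu\}$ is $r\sin u$ on one arc and $-r\sin u$ on the others. So eventually $P_n$ is balanced and $P_nh>0$, and (S) holds by Lemma \ref{lem:growth}. Along the circle, however, $F_{P_\nu^t}$ has derivative $-t\pi$, so $(\mathrm P^A)$ fails.
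\end{example}

\subsection{Mass on the Cut Locus}

\begin{example}
Join two points $\mu,\nu$ by three edges of length $\pi$. This CAT$(1)$ space is in Scenario A, and $\mu$ is prismatic. Let $P$ give mass $p$ to $\nu$ and mass $(1-p)/3$ to each of the three points at distance $1/2$ from $\mu$. All directional derivatives equal $c=(1-p)/6-p\pi$. Assume $c\geq0$, so that $Pr\leq2/3$. With $s=d(\mu,x)$ we have $F_P(x)=\frac12s^2+cs$ for $s\leq\pi-\frac12$, and $F_P(x)>0$ for $s>4/3$ by \eqref{eq:f}. So $\mu$ is the unique mean.

For $0<p<1/(1+6\pi)$, Theorem \ref{thm:A} shows that $P$ is Wasserstein sticky. It has an atom on the cut locus of its mean, which is impossible on manifolds \cite{LH25}. For $p=1/(1+6\pi)$ all directional derivatives vanish, so the condition $r<R_\kappa$ in Theorem \ref{thm:prism} cannot be replaced by uniqueness of the mean.
\end{example}

\section{Outlook}

Theorem \ref{thm:A} removes the restriction on the support, and Theorem \ref{thm:B} removes the pull condition. Examples \ref{ex:closed} and \ref{ex:anti} lie in Scenario A, so they disprove the natural common generalization, namely that sample stickiness is always stickiness on the support. We have no criterion for sample stickiness outside Scenario B when (pc) fails. By Example \ref{ex:closed}, such a criterion cannot depend on the image of $P$ in the tangent cone alone.

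For closed sets, Theorem \ref{thm:C} characterizes Wasserstein and uniform perturbation stickiness, but it gives only a sufficient condition for sample stickiness. We have not treated modulation stickiness, nor the central limit theorem for the directional derivatives, in the presence of mass on the cut locus.

\end{document}
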